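\documentclass[aps,prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{{\rm Li}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{All-Order Large-$\beta_0$ Corrections to the $B\to P$ Form Factors
from Light-Cone Sum Rules with Chiral Current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the light-cone sum rules (LCSRs) with light-meson distribution amplitudes (DAs), the twist-2 corrections to the form factors $f^{+,0,T}_{B\to P}(q^2)$ are known at one loop. The $\alpha_s^2\beta_0$ term is known for $f^+$ with the asymptotic DA. We calculate the terms $\alpha_s^n\beta_0^{n-1}$ for every $n$, for all three form factors, with the full $q^2$ dependence and an arbitrary twist-2 DA. With chiral currents no twist-3 counterpart is needed. The hard kernels are generated by one-dimensional integrals of elementary functions, and the two-loop kernels that distinguish $f^0$ and $f^T$ from $f^+$ are given in terms of dilogarithms. We also obtain the large-order behavior of the continuum-subtracted sum rules. With the $\overline{\rm MS}$ $b$-quark mass, the leading ambiguity of the series is of twist-4 size. With the pole mass, the $n$th coefficient is enhanced by a further factor $2^n$. \\

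\noindent {\bf PACS numbers:} 12.38.Bx, 12.38.Cy, 13.20.He, 11.55.Hx

\noindent {\bf Keywords:} B-physics, QCD LCSR, Chiral Current, Large-$\beta_0$ Resummation
\end{abstract}

\maketitle

\section{Introduction}

The $B\to P$ form factors, with $P$ a light pseudoscalar meson, are needed for the determination of $|V_{ub}|$ and for the rare decays $B\to P\ell^+\ell^-$. Lattice QCD works best at large $q^2$, while the light-cone sum rule (LCSR) covers small and intermediate $q^2$. The accuracy of an LCSR is limited by the expansion in twist and by the expansion in $\alpha_s$, in addition to quark-hadron duality.

The first expansion can be improved by the choice of the correlator. With chiral currents the twist-3 distribution amplitudes (DAs) drop out \cite{CZ,HLW,WZH,LZFH}. Wu and Huang \cite{WH} used this property to obtain $f^{+,0,T}_{B\to P}(q^2)$ at next-to-leading order (NLO) from the twist-2 kernels alone. With the $b$-quark pole mass they found that the NLO term supplies $26\%$--$32\%$ of the form factors at $q^2=0$, while twist 4 supplies at most $6\%$. It is therefore important to know the higher orders at twist 2.

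The one-loop kernels were calculated in Refs.~\cite{KRWY,BBB,BZ,DKMMO}. Bharucha \cite{Bh} obtained the $\alpha_s^2\beta_0$ correction to $f^+(0)$, and Bharucha and Vel\'asquez \'Alvarez \cite{BV} have recently extended it to $f^+(q^2)$. Both results are for the asymptotic DA. To our knowledge, no two-loop result is available in this approach for $f^0$, for $f^T$ or for the non-asymptotic Gegenbauer terms, and none beyond two loops. (Partial two-loop corrections to the different sum rules built on $B$-meson DAs are given in Ref.~\cite{HLLSY}.)

In this paper we calculate the twist-2 terms $\alpha_s^n n_f^{n-1}$ exactly, for all $n$, all three form factors and any DA. As in Refs.~\cite{Bh,BV}, they are turned into $\alpha_s^n\beta_0^{n-1}$ terms by the replacement $-2n_f/3\to\beta_0=11-2n_f/3$ \cite{BG,BB2}. The method of summing fermion-loop chains is that of Refs.~\cite{PP,BB1,BG}. It has been applied to light-cone expansions with massless quarks in Refs.~\cite{GK,BS,BGG}. The new step here is its solution in closed form for a massive quark and two independent external virtualities.

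Sec.~II contains the calculation, whose main result is Eq.~(\ref{main}). In Sec.~III we give explicit low orders and the large-order behavior. Sec.~IV compares the result with earlier calculations and discusses the choice of the quark mass, and Sec.~V is a summary. The diagrams are evaluated in Appendix A.

\section{Calculation technology for the $B\to P$ form factors to all orders in $\beta_0\alpha_s$}

\subsection{Definitions of the form factors and the kernels}

We omit the label $B\to P$ and define
\begin{align}
\langle P(p)|\bar q\gamma_\mu b|\bar B(p+q)\rangle&=2f^+p_\mu+(f^++f^-)q_\mu ,\nonumber\\
\langle P(p)|\bar q\, i\sigma_{\mu\nu}q^\nu b|\bar B(p+q)\rangle&=\frac{2f^T}{m_B+m_P}\left[(p\cdot q)q_\mu-q^2p_\mu\right],
\end{align}
and $f^0=f^++q^2f^-/(m_B^2-m_P^2)$. The correlators are those of Ref.~\cite{WH},
\begin{align}
&i\int d^4x\,e^{iq\cdot x}\langle P(p)|T\{\bar q\gamma_\mu(1+\gamma_5)b(x),\;\bar b\,im_b(1+\gamma_5)q'(0)\}|0\rangle\nonumber\\
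&\hspace{5cm}=\Pi^+p_\mu+\Pi^-q_\mu ,\\
&i\int d^4x\,e^{iq\cdot x}\langle P(p)|T\{\bar q\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b(x),\;\bar b\,im_b(1-\gamma_5)q'(0)\}|0\rangle\nonumber\\
&\hspace{5cm}=\Pi^T\left[q^2p_\mu-(p\cdot q)q_\mu\right].
\end{align}
We take $P$ to be a flavor non-singlet, and neglect $p^2$ and the light-quark masses in the kernels. In each correlator the two light fields have the same chirality. The chirality-odd twist-3 DAs are therefore absent at every order in $\alpha_s$.

Let $u$ be the momentum fraction of the quark $q$. A bar on a fraction means $\bar u=1-u$, and
\begin{equation}
r_1=\frac{q^2}{m_b^2},\quad r_2=\frac{(p+q)^2}{m_b^2},\quad z=r_2-r_1,\quad \rho=r_1+uz .
\end{equation}
The twist-2 parts of the correlators are
\begin{equation}
\Pi^\pm=2f_P\int_0^1du\,\varphi_P(u,\mu)\,T^\pm,\qquad
\Pi^T=\frac{2f_P}{m_b}\int_0^1du\,\varphi_P(u,\mu)\,T^T .
\end{equation}
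In the large-$\beta_0$ limit the kernels have the expansion
\begin{equation}\label{series}
T^i=T^i_0+\frac{C_F}{\beta_0}\sum_{n\ge1}\beta^n\,T^i_n,\qquad \beta=\frac{\beta_0\alpha_s(\mu)}{4\pi},\qquad i=+,-,T,
\end{equation}
with $T_0^+=T_0^T=1/(1-\rho)$ and $T_0^-=0$. Unless stated otherwise, the mass $m_b$, the DA and the tensor current are renormalized in the $\overline{\rm MS}$ scheme at the scale $\mu$. We calculate at $r_1,r_2<1$ and continue in $r_2$ afterwards.

\subsection{The diagrams with a chain of fermion loops}

We work in $d=4-2\eps$ dimensions with anticommuting $\gamma_5$, and set $m_b=1$ inside the diagrams. The term $\alpha_s^nn_f^{n-1}$ comes from inserting $n-1$ light-quark loops into the gluon line of the one-loop diagrams. This changes the gluon denominator to $(-l^2)^{1+\delta}$, where
\begin{equation}
\delta=(n-1)\eps,\qquad w\equiv\delta+\eps=n\eps .
\end{equation}
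We treat $\eps$ and $w$ as independent variables.

Put $k=q+up$, $S(k)=(\slashed k+1)/(1-k^2)$ and $S_0(k)=-\slashed k/k^2$. After the $\gamma_5$'s are removed, the tree amplitude is $\frac14{\rm Tr}[\slashed p\,\Gamma_WS(k)]$, with $\Gamma_W=\gamma_\mu$ or $\frac12[\gamma_\mu,\gamma_\nu]$. The corrections to the external legs are scaleless. The self-energy, weak-vertex, $B$-vertex and box diagrams add up to
\begin{align}
{\cal K}=-\int&\frac{d^dl}{i\pi^{d/2}}\frac{1}{(-l^2)^{1+\delta}}\,\frac14{\rm Tr}\,\slashed p\,\Big[\Gamma_WS(k)\gamma^\alpha S(k-l)\gamma_\alpha S(k)\nonumber\\
&+\gamma^\alpha S_0(up-l)\Gamma_WS(k-l)\gamma_\alpha S(k)
+\Gamma_WS(k)\gamma^\alpha S(k-l)S_0(-\bar up-l)\gamma_\alpha\nonumber\\
&+\gamma^\alpha S_0(up-l)\Gamma_WS(k-l)S_0(-\bar up-l)\gamma_\alpha\Big].\label{diagrams}
\end{align}
The $l_\alpha l_\beta$ part of the chain does not contribute. Indeed, if both gluon vertices are replaced by $\slashed l=S^{-1}(k-l)-S^{-1}(k)$, the bracket reduces to $\Gamma_WS(k)[1+\slashed lS(k)]$ under the trace, and the integral is scaleless.

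For the vector and the tensor current respectively, we write
\begin{equation}
\frac{\Gamma(1+\delta)}{\Gamma(1+w)}\,{\cal K}=K^pp_\mu+K^vv_\mu\quad{\rm and}\quad K^T(p_\mu q_\nu-p_\nu q_\mu),
\end{equation}
where $v=zq-r_1p$. The coefficients of $p_\mu$ and $q_\mu$ are then $K^+=K^p-r_1K^v$ and $K^-=zK^v$.

Two averages describe all the diagrams. The first is
\begin{equation}\label{av}
\av{f}=\int_0^1dx\,x^\delta\,\bar x^{-w}D^{-w}f(x),\qquad D=1-x\rho ,
\end{equation}
and it defines the following functions of $\rho$:
\begin{equation}
A=\av{\frac{x^2}{\bar xD}},\qquad E_m=\av{\frac{x^m}{D}},\qquad U_m=\frac{\av{x^m}}{w}.
\end{equation}
The second acts on such functions,
\begin{equation}
\{f\}_j=\int_0^1dt\,t^\delta f(\rho'),\qquad \rho'=r_j+t(\rho-r_j),\qquad j=1,2 .
\end{equation}
The integrals converge for ${\rm Re}\,\delta>-1$, ${\rm Re}\,w<0$, and are continued analytically elsewhere. Appendix A gives
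\begin{align}
K^T={}&-\frac{(8-4\eps)U_0-2(1-\eps)(1+\rho)U_1}{(1-\rho)^2}
+\frac{2\{(r_1-\rho)tA+E_1+\eps(\eps-w)U_1\}_1}{1-\rho}\nonumber\\
&+K_B+2(1-\eps)X,\label{KT}\\
K^p={}&-\frac{(4-2\eps)(1+\rho)U_0-4(1-\eps)\rho U_1}{(1-\rho)^2}
+\frac{2\{(r_1-\rho)tA+r_1E_1+(1-\eps)^2U_1\}_1}{1-\rho}\nonumber\\
&+K_B+2(1-\eps)\{E_1\}_2+\frac{2(1-\eps)^2}{1+\delta}X,\label{Kp}\\
K^v={}&2(1-\eps)\left[\frac{\{E_1-E_2\}_1}{1-\rho}+\frac{\{E_1\}_2-\{E_1\}_1}{z}\right],\label{Kv}
\end{align}
where
\begin{equation}\label{KB}
K_B=\frac{2\{(r_2-\rho)tA+E_1+(2-\eps)(2-\eps-w)U_1\}_2}{1-\rho},\qquad
X=u\{tA\}_1+\bar u\{tA\}_2 .
\end{equation}
The products $wK^i(\eps,w)$ are analytic near $\eps=w=0$. We shall see that the renormalized kernels depend only on their two restrictions
\begin{equation}
F^i(w)=wK^i(0,w),\qquad R^i(\eps)=\lim_{w\to0}wK^i(\eps,w).
\end{equation}

\subsection{Reduction to one-dimensional integrals}

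We first set $\eps=0$, so that $\delta=w$. The definitions give $U_0'=E_1$, $U_1'=E_2$ and $\rho E_2=E_1-wU_1$. Integration by parts in $x$ gives
\begin{align}
(\rho E_1)'&=-(1+w)E_1-wA,\nonumber\\
(1+w)U_0&=-(1-\rho)A-(1+\rho)E_1,\label{ibp}\\
(2-w)U_1&=-(1-\rho)A-2E_1 .\nonumber
\end{align}
The first relation uses $\rho\,\partial_\rho D=x\,\partial_xD$. The other two follow from $\int_0^1d[x^{w+m}\bar x^{-w}D^{-w}]=0$ for $m=1,2$.

Integration by parts in $t$ gives $f(\rho)=\{(1+w)f+(\rho'-r_j)f'\}_j$ for any $f$. We apply this to $f=U_0$, $U_1$ and $\rho E_1$, and use Eq.~(\ref{ibp}). With $\Phi_j=\{E_1\}_j$ the results are
\begin{align}
(2-w)\{U_1\}_j&=U_0-(1-r_j)\Phi_j,\nonumber\\
r_j\{E_2\}_j&=\{U_1\}_j+\Phi_j-U_1,\label{red}\\
w(r_j-\rho)\{tA\}_j&=\rho E_1-(1+w)r_j\Phi_j .\nonumber
\end{align}
In particular $wX=(1+w)(r_1\Phi_1-r_2\Phi_2)/z$.

The only double integral left is $\Phi_j$, and it also collapses:
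\begin{equation}\label{psi}
\Phi_j=\frac{\psi(r_j)}{1-w},\qquad
\psi(r)=\av{\frac{\bar x}{D(1-xr)}}=\int_0^1\frac{dx\;x^w\,\bar x^{1-w}}{(1-x\rho)^{1+w}(1-xr)} .
\end{equation}
To prove this, use the variables $\alpha_1=xt$ and $\alpha_2=x\bar t$, in which
\[
\Phi_j=\int_{\alpha_1+\alpha_2\le1}d\alpha_1d\alpha_2\,
\frac{\alpha_1^w(1-\alpha_1-\alpha_2)^{-w}}{(1-\alpha_1\rho-\alpha_2r_j)^{1+w}} .
\]
The coefficient of $\rho^ar_j^b$ in both $\Phi_j$ and $\psi(r_j)/(1-w)$ is then
\[
\frac{\Gamma(1-w)\,\Gamma(1+w+a)\,\Gamma(1+w+a+b)}{\Gamma(1+w)\,a!\,(a+b+2)!}.
\]
(These are the two classical integral representations of an Appell function $F_1$.)

Write $\psi_{1,2}=\psi(r_{1,2})$ and $\psi_0=\psi(0)$. Setting $r_j=0$ in Eq.~(\ref{red}) also gives $(2-w)U_1=U_0+\psi_0$. Substitution into Eqs.~(\ref{KT})--(\ref{KB}) yields
\begin{align}
F^T(w)={}&\frac{2\av{(1+\rho)x-4}}{(1-\rho)^2}+\frac{4\av{1/D}}{1-\rho}
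+\frac{2(1+w)}{1-w}\,\frac{r_1\psi_1-r_2\psi_2}{z}\nonumber\\
&+\frac{2}{1-w}\,\frac{[w-(1+w)r_1]\psi_1-[w+(1-w)r_2]\psi_2}{1-\rho},\label{FT}\\
F^+(w)={}&F^T(w)+\frac{4}{1-\rho}\left[\av{1}-\frac{w}{2-w}\left(\psi_0+\frac{1-r_1}{1-w}\psi_1\right)\right]+\frac{4w\,\psi_2}{1-w},\label{Fp}\\
F^-(w)={}&2w\left[\frac{z\,[\psi_0-(1-r_1)\psi_1]}{(2-w)\,r_1(1-\rho)}+\frac{\psi_2-\psi_1}{1-w}\right].\label{Fm}
\end{align}
Here and in Secs.~III and IV, $\av{f}=\int_0^1dx\,[x/(\bar xD)]^wf$. There is no singularity at $q^2=0$, since $\psi_0-(1-r_1)\psi_1=r_1\av{\bar x^2/[D(1-xr_1)]}$.

Next we let $w\to0$ at fixed $\eps$. Then $wA\to-1/(1-\rho)$, $wU_m\to1/(m+1-\eps)$ and $wE_m\to0$. Eqs.~(\ref{KT})--(\ref{KB}) give
\begin{equation}\label{R}
R^+=R_\varphi+\gamma_m{\cal D}^+,\qquad R^-=0,\qquad
R^T=R_\varphi+\gamma_m{\cal D}^T+\frac{\gamma_T}{1-\rho},
\end{equation}
where
\begin{gather}
R_\varphi(\eps)=-2\int_0^1dy\,\tau^{1-\eps}\left(1-\eps+\frac1{|u-y|}\right)\left[\frac{1}{1-r_1-yz}-\frac1{1-\rho}\right],\label{Rphi}\\
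\tau=\min\left(\frac yu,\frac{\bar y}{\bar u}\right),\qquad
\gamma_m(\eps)=\frac{2(3-2\eps)}{(1-\eps)(2-\eps)},\qquad
\gamma_T(\eps)=-\frac{2(1-2\eps)}{(1-\eps)(2-\eps)},\\
{\cal D}^+=-\frac{2\rho}{(1-\rho)^2},\qquad {\cal D}^T=-\frac{1+\rho}{(1-\rho)^2}.
\end{gather}
The functions ${\cal D}^{+,T}$ are the kernels of $m_b\,\partial\Pi^{+,T}/\partial m_b$ at tree level. With $\kappa_j=(\rho-r_j)/(1-r_j)$, termwise integration of Eq.~(\ref{Rphi}) gives
\begin{equation}\label{RLi}
R_\varphi=\frac{2(1-\eps)}{(2-\eps)(1-\rho)}+2\sum_{j=1,2}\left[\frac1{1-\rho}+(-1)^j\frac{1-\eps}{z}\right]
\sum_{m\ge0}\eps^m\left[\frac{\Li_{m+1}(\kappa_j)}{\kappa_j}-1\right].
\end{equation}

\subsection{Renormalization and the all-order kernels}

We now follow Refs.~\cite{PP,BB1,BG}. In terms of the renormalized coupling, each light-quark loop supplies the factor
\[
\frac{\beta}{\eps+\beta}\,{\cal P}(\eps)\left(\frac{\mu^2}{-l^2}\right)^\eps,\qquad
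{\cal P}(\eps)=\frac{6e^{\gamma_E\eps}\,\Gamma(1+\eps)\Gamma^2(2-\eps)}{\Gamma(4-2\eps)}=1+\frac53\eps+\dots
\]
The sum of all chains is therefore
\begin{equation}\label{bare}
\frac{C_F}{\beta_0}\sum_{n\ge1}\frac{{\cal G}^i(\eps,n\eps)}{n}\left(\frac{\beta}{\eps+\beta}\right)^n,\qquad
{\cal G}^i=e^{\gamma_E\eps}\,{\cal P}^{w/\eps-1}\left(\frac{\mu^2}{m_b^2}\right)^w\frac{\Gamma(1+w)}{\Gamma(1+\delta)}\,wK^i .
\end{equation}
The function ${\cal G}^i(\eps,w)$ is analytic at the origin. On the two axes it equals ${\cal G}^i(0,w)=e^{Lw}F^i(w)$ and ${\cal G}^i(\eps,0)=N(\eps)R^i(\eps)$, where
\begin{align}
L&=\ln\frac{\mu^2}{m_b^2}+\frac53,\nonumber\\
N(\eps)&=\frac{\Gamma(4-2\eps)}{6\,\Gamma(1+\eps)\Gamma(1-\eps)\Gamma^2(2-\eps)}
=1-\frac53\eps-\frac13\eps^2+\left(2\zeta_3-\frac13\right)\eps^3+\dots
\end{align}

Expand ${\cal G}^i=\sum_m{\cal G}^i_m(\eps)w^m$ in Eq.~(\ref{bare}). For $m\ge1$, the sum $\sum_nn^{m-1}[\beta/(\eps+\beta)]^n$ is a polynomial of degree $m$ in $\beta/\eps$ with leading coefficient $(m-1)!$. Since it is multiplied by $\eps^m$, the $m$th term has the finite limit $(m-1)!\,\beta^m{\cal G}^i_m(0)$.

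All poles thus come from the term $m=0$, which is $N(\eps)R^i(\eps)\ln(1+\beta/\eps)$. By Eq.~(\ref{R}) they consist of a convolution of the tree kernel, its mass derivative and, for $i=T$, a multiple of it. They are removed by the $\overline{\rm MS}$ counterterms of the DA, the mass and the tensor current. At order $1/\beta_0$ these counterterms act only on the tree kernel, which does not depend on $\eps$, so they leave no finite remainder. Collecting the finite parts, we obtain for every $n\ge1$
\begin{equation}\label{main}
\boxed{\;T^i_n=(n-1)!\,[w^n]\Big(e^{Lw}F^i(w)\Big)-\frac{(-1)^n}{n}\,[\eps^n]\Big(N(\eps)R^i(\eps)\Big)\;}
\end{equation}
where $[w^n]$ and $[\eps^n]$ denote Taylor coefficients. The functions $F^i$ are given in Eqs.~(\ref{FT})--(\ref{Fm}), and $R^i$ in Eq.~(\ref{R}).

\subsection{The LCSRs for $f^{+,0,T}_{B\to P}$}

We make the usual duality approximation above the threshold $s_0$, and a Borel transformation in $s=(p+q)^2$ with parameter $M^2$. As always with chiral currents, the continuum includes the scalar $B$ states. Define
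\begin{equation}\label{S}
{\cal S}[T]=\frac1\pi\,{\rm Im}\int_Cds\,e^{(m_B^2-s)/M^2}\int_0^1du\,\varphi_P(u,\mu)\,T ,
\end{equation}
where $C$ is the upper semicircle from a point of the interval $(q^2,m_b^2)$ to $s_0>m_b^2$. By Cauchy's theorem this equals the usual integral of the spectral density up to $s_0$. Such contours were used at NLO in Ref.~\cite{DKMMO}. The twist-2 sum rules are
\begin{align}
f_Bf^+(q^2)&=\frac{f_P}{m_B^2}\,{\cal S}[T^+],\qquad
f_Bf^T(q^2)=\frac{(m_B+m_P)f_P}{m_B^2\,m_b}\,{\cal S}[T^T],\nonumber\\
f_Bf^0(q^2)&=\frac{f_P}{m_B^2}\,{\cal S}\left[T^++\frac{q^2}{m_B^2-m_P^2}\,(2T^--T^+)\right].\label{SR}
\end{align}
The tree-level twist-4 terms of Ref.~\cite{WH} are to be added to them. No symmetry of $\varphi_P$ has been assumed, so the odd Gegenbauer moments of the kaon are included.

For any finite Gegenbauer series, Eq.~(\ref{S}) can be evaluated without plus distributions. Move the $u$ and $x$ integrations to the upper semicircle from 0 to 1. On $C$ we have $0\le\arg z<\pi/2$. Hence ${\rm Im}\,\rho>0$, except at $u=0$, and at $u=1$ when $s$ is an end point of $C$. In particular $\rho\neq1$ and $r_2\ne1$ everywhere. Since $0\le\arg x<\pi/2$, the factors $1-x\rho$ and $1-xr_j$ do not vanish either. All these denominators are thus bounded away from zero on a compact domain. At each order the integrand has only integrable logarithms at $x=0$ and $x=1$.

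\section{Properties of the higher-order corrections}

\subsection{Two-loop and three-loop kernels}

Let $F^i=\sum_mF_m^iw^m$ and $R^i=\sum_mR^i_m\eps^m$. The $F^i_m$ follow by expanding Eqs.~(\ref{FT})--(\ref{Fm}) under the integral sign, which produces powers of $\ln[x/(\bar xD)]$. The $R_m^i$ follow from Eqs.~(\ref{R}) and (\ref{RLi}). Omitting the index $i$, Eq.~(\ref{main}) gives
\begin{align}
T_1&=F_1+F_0\ln\frac{\mu^2}{m_b^2}+R_1,\nonumber\\
T_2&=F_2+LF_1+\frac{L^2}{2}F_0-\frac12R_2+\frac56R_1+\frac16R_0,\label{T123}\\
T_3&=2F_3+2LF_2+L^2F_1+\frac{L^3}{3}F_0+\frac13R_3-\frac59R_2-\frac19R_1+\frac{6\zeta_3-1}{9}R_0 .\nonumber
\end{align}

At tree level and twist 2, the ratios $f^0/f^+$ and $f^T/f^+$ are fixed by the masses and $q^2$ \cite{HLZ,WH}. By Eq.~(\ref{SR}), the corrections to these ratios do not involve $f_B$ and are governed by $T^-$ and $T^+-T^T$. At two loops these kernels need only the expansions
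\begin{align}
(1-r)\av{\frac1{1-xr}}&=-g(r)+w\,h(r)+O(w^2),\nonumber\\
\av1&=1+(w+w^2)[1+g(\rho)]\nonumber\\
&\quad+w^2\left[\frac{\pi^2}{6}+\Li_2(\rho)-g(\rho)\ln(1-\rho)\right]+O(w^3),\label{exp}
\end{align}
where
\begin{align}
g(r)&=\frac{1-r}{r}\ln(1-r),\nonumber\\
h(r)&=\frac{1-r}{r}\left[\ln^2(1-r)+\Li_2(r)-\Li_2(\rho)+\Li_2\left(\frac{\rho-r}{1-r}\right)\right].
\end{align}
The limits at $r=0$ are $g(0)=-1$ and $h(0)=1+g(\rho)$. Eq.~(\ref{exp}) is verified by differentiating in $\rho$ and comparing the values at $\rho=0$. Partial fractions give
\[
(\rho-r)\,\psi(r)=(1-r)\av{\frac1{1-xr}}-(1-\rho)\av{\frac1D},
\]
and hence
\begin{equation}
\Psi_c(r)\equiv[w^1]\Big(e^{(L+c)w}\psi(r)\Big)=\frac{h(r)-h(\rho)+(L+c)[g(\rho)-g(r)]}{\rho-r}.
\end{equation}
Using $R^-=0$ and $R^+-R^T=8/[(2-\eps)(1-\rho)]$, we find
\begin{align}
T_2^-={}&\frac{z\left[\Psi_{1/2}(0)-(1-r_1)\Psi_{1/2}(r_1)\right]}{r_1(1-\rho)}+2\Psi_1(r_2)-2\Psi_1(r_1),\label{T2m}\\
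T_2^+-T_2^T={}&\frac1{1-\rho}\Big[2L^2+4(L+1)[1+g(\rho)]+4\Li_2(\rho)-4g(\rho)\ln(1-\rho)\nonumber\\
&\qquad+\frac{2\pi^2}{3}+\frac{11}{6}-2\Psi_{1/2}(0)-2(1-r_1)\Psi_{3/2}(r_1)\Big]+4\Psi_1(r_2).\label{T2d}
\end{align}

\subsection{Large-order behavior of the sum rules}

On the contours of Sec.~II\,E, each integrand in Eqs.~(\ref{FT})--(\ref{Fm}) is $x^w\bar x^{-w}$ times a function analytic in $x$ and entire in $w$. Taylor expansion at $x=0$ and $x=1$ shows that the integrals have at most simple poles at nonzero integer $w$.

The explicit denominators do not raise the order of these poles. The factor $1/(1-w)$ multiplies $\psi_j$, whose integrand has an extra $\bar x$. The factor $1/(2-w)$ multiplies combinations whose integrands have an extra $\bar x^2$ at $w=2$. These statements hold uniformly in $s$ and $u$. They therefore hold for ${\cal S}[F^i(w)]$, continued from real $w$, and the sharp cut at $s_0$ produces no additional singularity.

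The residues $I^i=\lim_{w\to1}(1-w)F^i$ are
\begin{align}
I^T&=-\frac{2}{(1-\rho)^2}+\frac{2[(1-2r_1)H_1-H_2]}{1-\rho}+\frac{4(r_1H_1-r_2H_2)}{z},\nonumber\\
I^+&=I^T+\frac4{(1-\rho)^2}-\frac{4(1-r_1)H_1}{1-\rho}+4H_2,\qquad I^-=2(H_2-H_1),\label{IR}
\end{align}
where
\[
H_j=\psi_j\big|_{w=1}=\frac1{(\rho-r_j)(1-\rho)}+\frac1{(\rho-r_j)^2}\ln\frac{1-\rho}{1-r_j}.
\]
The residues $J^i=\lim_{w\to-1}(1+w)F^i$ come from $x=0$:
\begin{equation}
J^T=-\frac8{(1-\rho)^2}+\frac{4-2r_2}{1-\rho},\quad
J^+=J^T+\frac{18-2r_1}{3(1-\rho)}-2,\quad J^-=-\frac{2z}{3(1-\rho)} .
\end{equation}
The second term of Eq.~(\ref{main}) grows at most geometrically, because $N{\cal S}[R^i]$ is analytic near $\eps=0$. Consequently
\begin{equation}\label{large}
{\cal S}[T_n^i]=(n-1)!\left[e^L{\cal S}[I^i]+(-1)^ne^{-L}{\cal S}[J^i]+O(2^{-n})\right].
\end{equation}

The Borel sum of Eq.~(\ref{series}) is
\begin{equation}
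T^i=T^i_0+\frac{C_F}{\beta_0}\left[\int_0^\infty\frac{dw}{w}\,e^{-w/\beta}\left(e^{Lw}F^i(w)-F^i_0\right)
+\int_{-\beta}^0\frac{d\eps}{\eps}\left(N(\eps)R^i(\eps)-R_0^i\right)\right],
\end{equation}
with a prescription for passing the poles. We measure the ambiguity by the imaginary part due to the pole at $w=1$, divided by $\pi$. This gives
\begin{equation}\label{amb}
\delta{\cal S}[T^i]=\pm\frac{C_F}{\beta_0}\,e^{5/3}\,\frac{\Lambda^2}{m_b^2}\,{\cal S}[I^i],\qquad \Lambda^2=\mu^2e^{-1/\beta}.
\end{equation}
It has the size of a twist-4 term, as expected from the general mechanism studied in Ref.~\cite{BGG}. There is no ambiguity linear in $\Lambda$, in accordance with the absence of twist 3.

\section{Comparative studies with other calculations}

\subsection{A comparison of the pole and $\overline{\rm MS}$ $b$-quark masses}

The on-shell mass shift is generated by $w[(4-2\eps)U_0-2(1-\eps)U_1]$ at $\rho=1$. Its restriction to $w=0$ is $\gamma_m(\eps)$. Its restriction to $\eps=0$ is the known function \cite{BB1}
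\begin{equation}
F_{\rm mass}(w)=\frac{6(1-w)\,\Gamma(1+w)\Gamma(1-2w)}{\Gamma(3-w)} .
\end{equation}
The kernels in the pole scheme are therefore given by Eq.~(\ref{main}) with
\begin{equation}\label{pole}
F^i\to F^i-F_{\rm mass}{\cal D}^i,\qquad R^i\to R^i-\gamma_m{\cal D}^i,\qquad i=+,T,
\end{equation}
while $T^-$ is unchanged. Since $F_{\rm mass}\simeq2/(1-2w)$ near $w=1/2$,
\begin{equation}\label{largepole}
{\cal S}[T_n^i]_{\rm pole}=-2^{n+1}(n-1)!\;e^{5/6}\frac{\mu}{m_b}\,{\cal S}[{\cal D}^i]+O\big((n-1)!\big).
\end{equation}

The coefficient does not vanish for $\varphi_P>0$ and $M^2\le m_b^2$. To see this, write
\[
{\cal S}[T_0^+]=m_b^2\int_{u_0}^1\frac{du}{u}\,\varphi_P(u)\exp\left[\frac{m_B^2}{M^2}-\frac{m_b^2-\bar uq^2}{uM^2}\right],\qquad u_0=\frac{m_b^2-q^2}{s_0-q^2}.
\]
The integration range shrinks as $m_b$ grows, and $m_b^2e^{-m_b^2/(uM^2)}$ decreases. Hence ${\cal S}[{\cal D}^+]<0$. Since ${\cal D}^T={\cal D}^+-T_0^+$, also ${\cal S}[{\cal D}^T]<0$.

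Ref.~\cite{WH} found the two mass definitions to be equivalent within errors at NLO, and preferred the pole mass. Eqs.~(\ref{large}) and (\ref{largepole}) show how they differ at higher orders. In the pole scheme, the series for $f_Bf^{+}$ and $f_Bf^T$ inherit the pole-mass renormalon \cite{BB1,BSUV}. Their terms start to grow near $n=1/(2\beta)$ instead of $n=1/\beta$. The value of the pole mass would have to be readjusted at each order to compensate. For these series the $\overline{\rm MS}$ mass advocated in Ref.~\cite{DKMMO} is the better parameter.

\subsection{A comparison with known results}

We have checked the result analytically in the following ways.

\begin{itemize}
\item {\it One loop.} Take the pole mass and $\mu=m_b$. Let $\hat\psi_j=[g(\rho)-g(r_j)]/(\rho-r_j)$ with $r_0=0$, and let $G(r)=\Li_2(r)+\ln^2(1-r)-\ln(1-r)$. Eqs.~(\ref{T123}), (\ref{exp}) and (\ref{pole}) give
\begin{align}
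T_1^T={}&\sum_{j=1,2}\frac2{\kappa_j}\left[\frac1{1-\rho}+\frac{(-1)^j}{z}\right][G(\rho)-G(r_j)]\nonumber\\
&+\frac{2g(r_2)-2g(r_1)-6}{1-\rho}+\hat\psi_0+2\hat\psi_1-2\hat\psi_2,\nonumber\\
T_1^+={}&T_1^T+\frac{2g(r_1)}{1-\rho}-2\hat\psi_0-2\hat\psi_1+4\hat\psi_2,\\
T_1^-={}&\frac{z[\hat\psi_0-(1-r_1)\hat\psi_1]}{r_1(1-\rho)}+2\hat\psi_2-2\hat\psi_1 .\nonumber
\end{align}
After partial fractioning these are the three NLO amplitudes of Ref.~\cite{WH}, which are normalized there as $-2T_1^i$.

\item {\it Anomalous dimensions.} At fixed $m_b$, Eq.~(\ref{main}) implies
\[
\frac{dT^i}{d\ln\mu^2}=\frac{\alpha_sC_F}{4\pi}\,N(-\beta)R^i(-\beta).
\]
The term $R_\varphi$ gives the large-$\beta_0$ evolution kernel of the DA \cite{GK,Mik}. The other two terms give $N\gamma_m=3(1+\frac56\beta+\dots)$ and $N\gamma_T=-(1+\frac{13}6\beta+\dots)$. These are the known anomalous dimensions of the mass and of the tensor current \cite{BG}.

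\item {\it Ward identity.} Contraction with $q^\mu$ turns the vector current into a scalar density. The combination $F^++2r_1F^-/z$ must therefore be symmetric under $r_1\leftrightarrow r_2$ at fixed $\rho$. This was not used in the derivation. Eqs.~(\ref{FT})--(\ref{Fm}) give
\begin{align}
F^++\frac{2r_1}{z}F^-={}&\frac{2(1+\rho)\av{x-2}}{(1-\rho)^2}+\frac{4\av{1/D}}{1-\rho}+\frac{2(r_1\psi_1-r_2\psi_2)}{r_2-r_1}\nonumber\\
&-\frac2{1-\rho}\sum_{j=1,2}\left(r_j+\frac w{1-w}\right)\psi_j ,
\end{align}
which is symmetric for every $w$.

\item {\it Two-loop on-shell limit.} In the pole scheme, the residue of $T^T-T^+$ at $\rho=1$ is the correction to the ratio $R_T$ of the on-shell tensor and vector matching coefficients. At $\mu=m_b$, Eq.~(\ref{pole}) subtracts $(71/8+\pi^2)/(1-\rho)$ from Eq.~(\ref{T2d}). Then $(1-\rho)(T_2^T-T_2^+)$ tends to
\[
-\frac{205}{72}-\frac{\pi^2}{3}+\frac{1-r_1}{r_1}\left[2\Li_2(r_1)+2\ln^2(1-r_1)-\frac{19}{3}\ln(1-r_1)\right].
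\]
For $r_1\to1$ the ratios $R_T$ and $R_\perp$ of Ref.~\cite{BBHL} coincide. Eq.~(58) of that paper then fixes their $C_FT_Fn_f(\alpha_s/4\pi)^2$ coefficient to be $205/54+4\pi^2/9$. This agrees with our constant after $\beta_0\to-\frac43T_Fn_f$.
\end{itemize}

The conventional correlators have the same twist-2 kernels, with $2f_P$ replaced by $f_P$, so Eq.~(\ref{main}) applies to them as well. The calculations of Refs.~\cite{Bh,BV} correspond to the case $i=+$, $n=2$, $\varphi_P=6u\bar u$. We have not compared term by term with their $u$-integrated spectral densities.

\section{Summary}

We have extended the chiral-current LCSRs for $f^{+,0,T}_{B\to P}(q^2)$ from NLO to all orders of the large-$\beta_0$ expansion, for an arbitrary twist-2 DA. The kernels are given by Eq.~(\ref{main}), and the sum rules by Eq.~(\ref{SR}). At order $\alpha_s^2\beta_0$ this adds the scalar and tensor form factors and all Gegenbauer terms to the result of Ref.~\cite{BV}. The higher orders are new for all three form factors. With the $\overline{\rm MS}$ mass, the series is ambiguous only at the twist-4 level, by the amount in Eq.~(\ref{amb}).

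The terms with the highest power of $n_f$ are exact. Their use as an estimate of the full coefficients is the usual large-$\beta_0$ approximation, and the remaining two-loop terms are not calculated here. We have also made no numerical update of the form factors. That would require $s_0$ and $M^2$ to be determined again, with $f_B$ taken either from lattice QCD or from a sum rule of matching accuracy.

\appendix

\section{Evaluation of the diagrams}

We give the $b$ propagator the Feynman parameter $\bar x$, and the massless lines the total parameter $x$. Because $p^2=0$, the massless denominators combine into a single square. In every diagram the shifted denominator is then $-l'^2+\Delta$, with
\[
\Delta=\bar xD,\qquad D=1-x\rho',\qquad k'=q+yp,\qquad \rho'=k'^2=r_1+yz ,
\]
and the $b$-quark momentum is $l'+xk'$. The value of $y$ is given below for each diagram. The loop integrals are
\begin{align}
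\int\frac{d^dl'}{i\pi^{d/2}}\frac{\Gamma(a)}{(-l'^2+\Delta)^a}&=\frac{\Gamma(a-d/2)}{\Delta^{a-d/2}},\nonumber\\
\int\frac{d^dl'}{i\pi^{d/2}}\frac{\Gamma(a)\,l'_\mu l'_\nu}{(-l'^2+\Delta)^a}&=-\frac{g_{\mu\nu}}2\,\frac{\Gamma(a-d/2-1)}{\Delta^{a-d/2-1}} .\label{loop}
\end{align}

\subsection{Self-energy}

Here $y=u$. Apart from the common factor $\Gamma(1+w)/\Gamma(1+\delta)$, the loop equals $(4-2\eps)U_0-2(1-\eps)U_1\slashed k$. It is multiplied by $-S(k)^2=-(1+\rho+2\slashed k)/(1-\rho)^2$. The coefficients of $\slashed k$ and of the unit matrix are the first terms of Eqs.~(\ref{KT}) and (\ref{Kp}) respectively.

\subsection{Vertex corrections}

The gluon has the parameter $xt$ and the light quark $x\bar t$, so the measure is $x^{1+\delta}t^\delta\,dx\,dt$. The light-quark momentum is $l'+a$, where
\begin{align*}
y&=tu,& a&=yp-\bar xk' &&\mbox{(weak vertex, $j=1$)},\\
\bar y&=t\bar u,& a&=-\bar yp-\bar xk' &&\mbox{($B$ vertex, $j=2$)}.
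\end{align*}
By Eq.~(\ref{loop}) the contribution to $K$ is
\begin{equation}\label{vertex}
\frac1{1-\rho}\left\{{\cal C}\,U_1-\av{\frac{x\,{\cal N}}{\bar xD}}\right\}_j ,
\end{equation}
where ${\cal N}$ is the numerator at $l'=0$. The constant ${\cal C}$ multiplies the tree structure and is defined by $\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha=2{\cal C}\,\Gamma$. It equals $2(1-\eps)^2$, $2\eps^2$ and $2(2-\eps)^2$ for the vector, tensor and $B$ vertex.

For the weak vertex,
\[
{\cal N}=\tfrac14{\rm Tr}\left[\big(2z-2\eps\slashed k\slashed p-2(1-\eps)\slashed p\big)\,\slashed a\,\Gamma_W(x\slashed k'+1)\right].
\]
We use $\slashed p\slashed a=-\bar x\slashed p\slashed k'$, $\slashed k\slashed p\slashed k'=\slashed v$ and $v=zk'-\rho'p$. For the vector and tensor currents this gives
\begin{align*}
{\cal N}_\mu&=2z(xy\,p_\mu-\bar xq_\mu)+2\bar x(x+\eps\bar x)v_\mu
=2(1-r_1-D)p_\mu-2(1-\eps)\bar x^2v_\mu,\\
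{\cal N}^T&=2\left[zxy-(1-\eps)\bar x-\eps x\bar x\rho'\right]=2\left[x(1-r_1)-D+\eps\bar xD\right].
\end{align*}

For the $B$ vertex, $\gamma^\alpha(x\slashed k'+1)\slashed a\gamma_\alpha\slashed p=(c_1\slashed k+c_0)\slashed p$, where
\[
c_1=2(1-\eps)\bar x,\qquad c_0=-2x\left[z\bar y+(2-\eps)\bar x\rho'\right].
\]
Multiplication by $\slashed k+1$ gives
\[
{\cal N}^T=c_1+c_0=2\left[x(1-r_2)-D+(2-\eps)\bar xD\right],\qquad
{\cal N}_\mu=\left[{\cal N}^T-(1-\rho)c_1\right]p_\mu .
\]
We insert these numerators in Eq.~(\ref{vertex}) and use $D-x(1-r_j)=\bar x+xt(r_j-\rho)$. This yields the vertex terms of Eqs.~(\ref{KT})--(\ref{KB}).

\subsection{Box}

The light-quark momenta are $\ell=up-l$ and $\ell-p$. We give the gluon the parameter $xt$ and the line $\ell-p$ the parameter $xt'$, so that $y=tu+t'$. At fixed $y$ the variable $t$ runs from 0 to $\tau$. The measure becomes $x^{2+\delta}\tau^{1+\delta}\,dx\,dy/(1+\delta)$.

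In the numerator, $\gamma_\alpha\slashed p\gamma^\alpha=-2(1-\eps)\slashed p$ and $(\slashed\ell-\slashed p)\slashed p\slashed\ell=\slashed c$, with
\[
c=2(p\cdot\ell)\ell-\ell^2p
=\bar x^2v-\bar x\left[zl'+2(p\cdot l')k'-2(k'\cdot l')p\right]+2(p\cdot l')l'-l'^2p .
\]
The remaining trace is $c_\mu$ for the vector current. For the tensor current it is $c_\mu(l'+xk')_\nu-(\mu\leftrightarrow\nu)$. Eq.~(\ref{loop}) then gives
\[
\frac{2(1-\eps)}{1+\delta}\int_0^1dy\,\tau^{1+\delta}\times
\begin{cases}(1-\eps)A\,p_\mu+E_1'\,v_\mu&\mbox{(vector)},\\
(1-\eps)A-(3-\eps)E_2-\rho'E_2'&\mbox{(tensor)},\end{cases}
\]
with all functions evaluated at $\rho'$. Integration by parts in $x$ gives $\rho'E_2'=-(3-\eps)E_2-wA$, so the tensor integrand is $(1+\delta)A$. Finally,
\[
\int_0^1dy\,\tau^{1+\delta}A=X,\qquad
\int_0^1dy\,\tau^{1+\delta}E_1'=\frac{1+\delta}{z}\big(\{E_1\}_2-\{E_1\}_1\big),
\]
where the second relation follows by integration by parts in $y$. These are the box terms of Eqs.~(\ref{KT})--(\ref{Kv}).

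\begin{thebibliography}{99}

\bibitem{CZ} V.L. Chernyak and I.R. Zhitnitsky, Nucl. Phys. B {\bf 345}, 137 (1990).

\bibitem{HLW} T. Huang, Z.H. Li and X.Y. Wu, Phys. Rev. D {\bf 63}, 094001 (2001), hep-ph/0011161.

\bibitem{WZH} Z.G. Wang, M.Z. Zhou and T. Huang, Phys. Rev. D {\bf 67}, 094006 (2003), hep-ph/0212336.

\bibitem{LZFH} Z.H. Li, N. Zhu, X.J. Fan and T. Huang, JHEP {\bf 05}, 160 (2012).

\bibitem{WH} X.G. Wu and T. Huang, Phys. Rev. D {\bf 79}, 034013 (2009), arXiv:0901.2636.

\bibitem{KRWY} A. Khodjamirian, R. R\"uckl, S. Weinzierl and O.I. Yakovlev, Phys. Lett. B {\bf 410}, 275 (1997).

\bibitem{BBB} E. Bagan, P. Ball and V.M. Braun, Phys. Lett. B {\bf 417}, 154 (1998).

\bibitem{BZ} P. Ball and R. Zwicky, Phys. Rev. D {\bf 71}, 014015 (2005).

\bibitem{DKMMO} G. Duplan\v{c}i\'c, A. Khodjamirian, T. Mannel, B. Meli\'c and N. Offen, JHEP {\bf 04}, 014 (2008), arXiv:0801.1796.

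\bibitem{Bh} A. Bharucha, JHEP {\bf 05}, 092 (2012), arXiv:1203.1359.

\bibitem{BV} A. Bharucha and E. Vel\'asquez \'Alvarez, arXiv:2612.22882.

\bibitem{HLLSY} Y.K. Huang, D.H. Li, C.D. L\"u, B.X. Shi and H.X. Yu, arXiv:2512.18866.

\bibitem{BG} D.J. Broadhurst and A.G. Grozin, Phys. Rev. D {\bf 52}, 4082 (1995), hep-ph/9410240.

\bibitem{BB2} M. Beneke and V.M. Braun, Phys. Lett. B {\bf 348}, 513 (1995).

\bibitem{PP} A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. {\bf 95}, 277 (1984).

\bibitem{BB1} M. Beneke and V.M. Braun, Nucl. Phys. B {\bf 426}, 301 (1994).

\bibitem{GK} P. Gosdzinsky and N. Kivel, Nucl. Phys. B {\bf 521}, 274 (1998), hep-ph/9707367.

\bibitem{BS} A.V. Belitsky and A. Sch\"afer, hep-ph/9801252.

\bibitem{BGG} V.M. Braun, E. Gardi and S. Gottwald, Nucl. Phys. B {\bf 685}, 171 (2004), hep-ph/0401158.

\bibitem{HLZ} T. Huang, Z.H. Li and F. Zuo, arXiv:0809.0130.

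\bibitem{BSUV} I.I. Bigi, M.A. Shifman, N.G. Uraltsev and A.I. Vainshtein, Phys. Rev. D {\bf 50}, 2234 (1994).

\bibitem{Mik} S.V. Mikhailov, hep-ph/9809299.

\bibitem{BBHL} G. Bell, M. Beneke, T. Huber and X.Q. Li, Nucl. Phys. B {\bf 843}, 143 (2011), arXiv:1007.3758.

\end{thebibliography}

\end{document}
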